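\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorema}{Theorem A}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Cy}[2]{\operatorname{Z}^{#1}(#2)}
\newcommand{\Zz}{\operatorname{Z}^0}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\R}{\mathcal{O}_X}
\newcommand{\C}{\mathscr{C}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\K}{\mathscr{K}}
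\newcommand{\LL}{\mathscr{L}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\Q}{\mathscr{Q}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\Qcoh}{\mathsf{Qcoh}(X)}
\newcommand{\Flat}{\mathsf{Flat}(X)}
\newcommand{\GFC}{\mathsf{GFC}(X)}
\newcommand{\StGFC}{\mathsf{StGFC}(X)}
\newcommand{\TX}{\mathsf{T}(X)}
\newcommand{\KT}{\mathsf{KT}(X)}
\newcommand{\KFtac}{\mathsf{K}_{\textnormal{F-tac}}(\Flat)}
\newcommand{\Kpac}{\mathsf{K}_{\textnormal{pac}}(\Flat)}
\newcommand{\DFtac}{\mathsf{D}_{\textnormal{F-tac}}(\Flat)}
\newcommand{\Ftac}{\textnormal{\bfseries F}-totally acyclic}

\begin{document}

\title[Gorenstein flat sheaves without periodicity]{The stable category
  of Gorenstein flat sheaves without periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Cotorsion sheaf, Gorenstein flat sheaf, horseshoe lemma,
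  pure derived category, stable category}

\subjclass[2020]{14F08; 18G35}

\begin{abstract}
  Christensen, Estrada, and Thompson identified the stable category of
  cotorsion Gorenstein flat sheaves on a semi-separated noetherian
  scheme with the pure derived category of \Ftac\ complexes of flat
  sheaves. We give a short proof of this equivalence by a horseshoe
  construction and a comparison lemma. It needs no periodicity theorem,
  no cotorsion pair of complexes, and no model structure.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
A totally acyclic complex of projective modules is determined, up to
homotopy, by any one of its cycle modules. As in the work of Buchweitz
\cite{Buc}, this identifies the homotopy category of such complexes
with the stable category of Gorenstein projective modules. A scheme $X$
rarely has enough projective quasi-coherent sheaves, and Murfet and
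Salarian \cite{MS} put in the place of that homotopy category the
quotient
\begin{equation*}
  \DFtac = \frac{\KFtac}{\Kpac}\:,
\end{equation*}
in which \Ftac\ complexes of flat sheaves are considered modulo the
pure-acyclic ones. The matching stable category was found by
Christensen, Estrada, and Thompson \cite[Theorem~A and
Corollaries~2.6 and~4.6]{CET}. Our purpose is to give a simpler proof
(in \ref{frobenius} and \ref{main}) of their result:

\begin{theorema}
  On a semi-separated noetherian scheme $X$, the cotorsion Gorenstein
  flat sheaves form a Frobenius category, with the flat-cotorsion
  sheaves as projective--injective objects. For its stable category
  there is a triangulated equivalence
  \begin{equation*}
    \StGFC \simeq \DFtac\:.
  \end{equation*}
\end{theorema}

The proof in \cite{CET} rests on two substantial results. A complete
cotorsion pair in the category of complexes, due to Gillespie
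\cite{G07}, is used to replace a complex of flat sheaves by one with
cotorsion \emph{terms}. The periodicity theorem
\cite[Theorem~3.3]{CET} then shows that the replacement has cotorsion
cycles and is orthogonal to the pure-acyclic complexes. For modules,
periodicity is due to Bazzoni, Cort\'es-Izurdiaga, and Estrada
\cite{BCE}. For sheaves, the original argument needed a correction, see
\cite[Example~8.9]{Pos}, and complete proofs were given by Positselski
and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{PS} and by Estrada, Gillespie, and
Odaba\c{s}{\i} \cite{EGO}. Estrada and Gillespie \cite{EG} have lifted
Theorem~A to a Quillen equivalence, again by way of periodicity.

Both results can be dispensed with if one approximates the
\emph{cycles} of the complex to begin with. Embed each cycle sheaf, in
any way, into a cotorsion sheaf with flat cokernel. The vanishing of one
$\Ext^2$ group in each degree assembles these cotorsion sheaves into a
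new acyclic complex (see \ref{horseshoe}), whose cycles are cotorsion by
construction. A single comparison lemma (\ref{comparison}) then
computes the morphisms into such a complex on both sides of Theorem~A.
Beyond standard facts, all that is used is that the flat cotorsion pair
of sheaves is complete and hereditary.

The tools are old, and our contribution is the observation that they
suffice. The horseshoe lemma for approximations goes back to Auslander
and Reiten \cite{AuR}, see also Akinci and Alizade \cite{AA}, and its
application to cycles is familiar from work on cotorsion pairs of
complexes, such as that of Yang and Ding \cite{YD}. Totally acyclic
complexes with an orthogonality condition on the cycles were introduced
in \cite[Definition~1.1]{CETa}. Our Lemma~\ref{comparison} and
Proposition~\ref{frobenius} adapt \cite[Lemmas~3.1 and~3.2 and
Theorem~2.11]{CETa}; in the lemma it matters that the cotorsion
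condition is imposed on the target only.

The proof of Theorem~A occupies Sections 1--3. An appendix, on which the
proof does not depend, recovers the alternative descriptions of the
stable category that are given in \cite{CET}.

\section{Flat-cotorsion sheaves}

\noindent
Throughout, $X$ is a semi-separated noetherian scheme. All sheaves are
quasi-coherent, and $\hom$ and unadorned $\Ext$ are computed in their
category $\Qcoh$. Complexes are indexed cohomologically, all
differentials are written $d$, and $\Cy{n}{\F}$ is the kernel of
$\F^n \to \F^{n+1}$. A short exact sequence of acyclic complexes induces
short exact sequences of cycles; we use this without comment.

For an open affine subset $U$ of $X$, the inclusion $j_U$ is a flat
morphism, and it is affine by semi-separatedness. We regard $(j_U)_*$ as
a functor from $\R(U)$-modules to $\Qcoh$. It is right adjoint to
$\M \mapsto \M(U)$, it is exact, and it preserves flatness and direct
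limits.

\begin{definition}
  A sheaf $\C$ is \emph{cotorsion} if $\Ext^1(\Q,\C)=0$ holds for all
  flat sheaves $\Q$, and \emph{flat-cotorsion} if it is in addition
  flat.

  An acyclic complex $\F$ of flat sheaves is \textbf{F}-\emph{totally
    acyclic} if $\I\otimes\F$ is acyclic for all injective sheaves $\I$;
  the cycles of such complexes are the \emph{Gorenstein flat} sheaves.
  We write $\GFC$ for the full subcategory of $\Qcoh$ of sheaves that
  are cotorsion and Gorenstein flat.

  A complex of flat sheaves is \emph{pure-acyclic} if it is acyclic with
  flat cycles. It then remains acyclic when tensored with any sheaf, so
  it is \Ftac. The homotopy categories of \Ftac\ and of pure-acyclic
  complexes of flat sheaves are denoted $\KFtac$ and $\Kpac$.
\end{definition}

\begin{remark}
  \label{input}
  We quote two facts about sheaves on $X$.
  \begin{enumerate}
  \item[(a)] For every sheaf $\M$ there is an exact sequence
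    $0\to\M\to\C\to\Q\to0$ with $\C$ cotorsion and $\Q$ flat. Moreover,
    $\Ext^i(\Q,\C)=0$ holds for every flat sheaf $\Q$, every cotorsion
    sheaf $\C$, and all $i\ge1$. See Enochs and Estrada
    \cite[Corollary~4.2]{EE} and, for the higher Ext groups, Saor\'{\i}n
    and \v{S}\v{t}ov\'{\i}\v{c}ek \cite[Lemma~4.25]{SS}; these apply as
    $\Qcoh$ has a flat generator \cite[Lemma~A.1]{EP}.
  \item[(b)] An acyclic complex $\F$ of flat sheaves is \Ftac\ if and
    only if $I\otimes_{\R(U)}\F(U)$ is acyclic for every open affine $U$
    and every injective $\R(U)$-module $I$; see \cite[Lemmas~4.4
    and~4.5]{MS}.
  \end{enumerate}
\end{remark}

For a module $M$ set $M^+=\Hom_\ZZ(M,\mathbb{Q}/\ZZ)$. Over a noetherian
ring, this functor takes flat modules to injective ones and injective
modules to flat ones, and the biduality map $M\to M^{++}$ is a pure
monomorphism; see \cite[Sections~3.2 and~5.3]{EJ}. For a complex $\F$ of
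sheaves and an $\R(U)$-module $I$, adjunction yields
\begin{equation}
  \label{adj}
  \hom(\F,(j_U)_*(I^+)) \cong (I\otimes_{\R(U)}\F(U))^+\:.
\end{equation}
The next lemma is in essence due to Murfet and Salarian, cf.\
\cite[Proposition~3.3]{MS}.

\begin{lemma}
  \label{ext}
  Let $\F$ be an \Ftac\ complex and $\W$ a flat-cotorsion sheaf. The
  complex $\hom(\F,\W)$ is acyclic, and $\Ext^1(\Cy{n}{\F},\W)=0$ holds
  for all $n\in\ZZ$.
\end{lemma}

\begin{proof}
  Let $U_0,\ldots,U_r$ be an open affine covering of $X$. The modules
  $I_k=\W(U_k)^+$ are injective, and the biduality maps
  $\W(U_k)\to I_k^+$ correspond to a morphism
  \begin{equation*}
    \eta\colon \W \lra \V = \bigoplus_{k=0}^r (j_{U_k})_*(I_k^+)
  \end{equation*}
  of flat sheaves. Each map $\eta(U_k)$ is a pure monomorphism, since
  its $k$th component is one. Hence $\eta$ is a monomorphism with flat
  cokernel, and it splits because $\W$ is cotorsion. Thus $\hom(\F,\W)$
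  is a summand of $\hom(\F,\V)$, which is acyclic by \eqref{adj} and
  Remark~\ref{input}(b). Consequently, every morphism
  $\Cy{n-1}{\F}\to\W$ extends to $\F^{n-1}$. It follows that
  $\Ext^1(\Cy{n}{\F},\W)$ embeds into $\Ext^1(\F^{n-1},\W)=0$.
\end{proof}

\section{Acyclic complexes with cotorsion cycles}

\noindent
The two categories in Theorem~A will be compared through the following
one. In this section we construct its objects and describe the morphisms
into them.

\begin{definition}
  \label{dfnT}
  Let $\TX$ be the category of \Ftac\ complexes $\T$ of flat sheaves
  such that $\Cy{n}{\T}$ is cotorsion for all $n\in\ZZ$. Let $\KT$ be
  the full subcategory of $\KFtac$ with the same objects.
\end{definition}

The terms of a complex in $\TX$ are extensions of its cycles, so they
are flat-cotorsion. The category $\TX$ is closed under shifts. It is
also closed under extensions, as the cotorsion sheaves are so and short
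exact sequences of flat sheaves stay exact under tensor products. In
particular, it is closed under mapping cones, so $\KT$ is a triangulated
subcategory of $\KFtac$.

\begin{proposition}
  \label{horseshoe}
  For every \Ftac\ complex $\F$ there is an exact sequence of complexes
  of flat sheaves
  \begin{equation*}
    0 \lra \F \lra \T \lra \PP \lra 0
  \end{equation*}
  with $\T$ in $\TX$ and $\PP$ pure-acyclic. If $\Cy{0}{\F}$ is
  cotorsion, then one can arrange that $\Cy{0}{\T}=\Cy{0}{\F}$ holds.
\end{proposition}

\begin{proof}
  For each $n\in\ZZ$ choose by Remark~\ref{input}(a) an exact sequence
  \begin{equation*}
    0 \lra \Cy{n}{\F} \xrightarrow{\ \iota^n\ } \C^n \lra \Q^n \lra 0
  \end{equation*}
  with $\C^n$ cotorsion and $\Q^n$ flat; if $\Cy{0}{\F}$ is cotorsion,
  let $\iota^0$ be the identity. As $\Ext^2(\Q^{n+1},\C^n)$ vanishes,
  the map
  \begin{equation*}
    \Ext^1(\C^{n+1},\C^n) \lra \Ext^1(\Cy{n+1}{\F},\C^n)
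  \end{equation*}
  is surjective. The pushout along $\iota^n$ of the top row below is,
  therefore, the pullback along $\iota^{n+1}$ of some extension, which
  we take as the bottom row. This gives a commutative diagram with exact
  rows
  \begin{equation*}
    \xymatrix{
      0 \ar[r] & \Cy{n}{\F} \ar[r] \ar[d]^{\iota^n} & \F^n \ar[r] \ar[d]
      & \Cy{n+1}{\F} \ar[r] \ar[d]^{\iota^{n+1}} & 0 \\
      0 \ar[r] & \C^n \ar[r] & \T^n \ar[r] & \C^{n+1} \ar[r] & 0
    }
  \end{equation*}
  By the Snake Lemma, the middle map is a monomorphism whose cokernel
  $\PP^n$ fits in an exact sequence $0\to\Q^n\to\PP^n\to\Q^{n+1}\to0$.
  So $\PP^n$ is flat, and then so is $\T^n$. Splicing the diagrams
  yields the desired sequence, in which $\T$ and $\PP$ are acyclic with
  cycles $\C^n$ and $\Q^n$. It stays exact when tensored with an
  injective sheaf, and $\F$ and $\PP$ are \Ftac, whence so is $\T$.
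\end{proof}

\begin{corollary}
  \label{cycles}
  The sheaves in $\GFC$ are exactly the sheaves $\Cy{0}{\T}$ with $\T$
  in $\TX$. \qed
\end{corollary}

\begin{lemma}
  \label{comparison}
  Let $\F$ be an \Ftac\ complex and $\T$ a complex in $\TX$.
  \begin{enumerate}
  \item[\rm (a)] Every morphism $\Cy{0}{\F}\to\Cy{0}{\T}$ is induced by
    a morphism $\F\to\T$.
  \item[\rm (b)] A morphism $f\colon\F\to\T$ is null-homotopic if
    $\Cy{0}{f}$ factors through a flat sheaf.
  \end{enumerate}
\end{lemma}

\begin{proof}
  By Lemma~\ref{ext} and by the assumption on the cycles of $\T$,
  respectively, the following hold for all $m,n\in\ZZ$.
  \begin{enumerate}
  \item[(E)] Every morphism $\Cy{n}{\F}\to\T^m$ extends to $\F^n$.
  \item[(L)] Every morphism from a flat sheaf to $\Cy{n}{\T}$ lifts to
    $\T^{n-1}$.
  \end{enumerate}

  (a) Let $g^n\colon\Cy{n}{\F}\to\Cy{n}{\T}$ be given. By (E) it extends
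  to $f^n\colon\F^n\to\T^n$, which induces a morphism $g^{n+1}$ on
  cokernels. By (L) the composite $g^nd$ lifts to
  $f^{n-1}\colon\F^{n-1}\to\T^{n-1}$, which induces a morphism $g^{n-1}$
  on kernels. Start at $n=0$ and iterate the first step upwards and the
  second downwards.

  (b) By (L) and the assumption, $\Cy{0}{f}$ lifts to $\T^{-1}$, and by
  (E) the lift extends to a morphism $s^0\colon\F^0\to\T^{-1}$. For
  $n=0$ one now has
  \begin{equation}
    \tag{$*_n$}
    (f^n-ds^n)d=0\:.
  \end{equation}
  Assume $(*_n)$ for some $n\ge0$. Then $f^n-ds^n$ factors through
  $\F^n\to\Cy{n+1}{\F}$, so (E) yields $s^{n+1}$ with
  $f^n=ds^n+s^{n+1}d$. Composing with $d$ on the left gives $(*_{n+1})$.
  Assume $(*_n)$ for some $n\le0$. Then $d(f^{n-1}-s^nd)=0$ holds, so
  (L) yields $s^{n-1}$ with $f^{n-1}=ds^{n-1}+s^nd$. Composing with $d$
  on the right gives $(*_{n-1})$. The morphisms $s^n$ form the required
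  homotopy.
\end{proof}

\section{The stable category of cotorsion Gorenstein flat sheaves}

\noindent
We now deduce Theorem~A, starting with the Frobenius property.

\begin{proposition}
  \label{frobenius}
  The category $\GFC$ is closed under extensions in $\Qcoh$. With the
  induced exact structure it is Frobenius, and an object is
  projective--injective if and only if it is flat-cotorsion.
\end{proposition}

\begin{proof}
  Let $0\to\M'\to\M\to\M''\to0$ be exact with $\M'$ and $\M''$ in
  $\GFC$. By Corollary~\ref{cycles}, write $\M'=\Cy{0}{\T'}$ and
  $\M''=\Cy{0}{\T''}$ with $\T'$ and $\T''$ in $\TX$. By Lemma~\ref{ext}
  the inclusion $\M'\to(\T')^0$ extends to $\M$. This induces a morphism
  $g\colon\M''\to\Cy{1}{\T'}$ and exhibits $\M$ as the pullback of $g$
  and $(\T')^0\to\Cy{1}{\T'}$. By Lemma~\ref{comparison}(a), one has
  $g=\Cy{0}{f}$ for a morphism $f\colon\T''\to\Sigma\T'$. The complex
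  $\T$ with terms $(\T')^n\oplus(\T'')^n$ and differential
  $\left(\begin{smallmatrix} d & -f\\ 0 & d\end{smallmatrix}\right)$ is
  an extension of $\T''$ by $\T'$, so it belongs to $\TX$, and
  $\Cy{0}{\T}$ is that same pullback. Thus $\M$ is in $\GFC$.

  A flat-cotorsion sheaf $\W$ lies in $\GFC$, as it is a cycle of
  $0\to\W\xrightarrow{=}\W\to0$. It is projective in $\GFC$ because all
  objects are cotorsion, and it is injective by Lemma~\ref{ext}. For an
  object $\M=\Cy{0}{\T}$ with $\T$ in $\TX$, the exact sequences
  \begin{equation*}
    0\to\Cy{-1}{\T}\to\T^{-1}\to\M\to0 \quad\text{and}\quad
    0\to\M\to\T^0\to\Cy{1}{\T}\to0
  \end{equation*}
  lie in $\GFC$, so there are enough projectives and injectives. If $\M$
  is projective or injective, then one of them splits, and $\M$ is
  flat-cotorsion.
\end{proof}

The stable category $\StGFC$ is thus the quotient of $\GFC$ by the
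morphisms that factor through a flat-cotorsion sheaf; it is triangulated
as in \cite[I.2]{Hap}.

\begin{theorem}
  \label{main}
  The cycle functor and the restriction $q$ of the quotient functor,
  \begin{equation*}
    \StGFC \xleftarrow{\ \Zz\ } \KT \xrightarrow{\ q\ } \DFtac\:,
  \end{equation*}
  are triangulated equivalences.
\end{theorem}

\begin{proof}
  With the degreewise split exact sequences, $\TX$ is a Frobenius
  category. Its projective--injective objects are the contractible ones,
  and its stable category is $\KT$. The functor $\Zz\colon\TX\to\GFC$ is
  exact. It preserves projective--injective objects, since $\Cy{0}{\T}$
  is a summand of $\T^0$ if $\T$ is contractible. Like any functor of
  Frobenius categories with these two properties, it induces a
  triangulated functor of the stable categories; see \cite[I.2.8]{Hap}.
  The induced functor is essentially surjective by
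  Corollary~\ref{cycles}, full by Lemma~\ref{comparison}(a), and
  faithful by Lemma~\ref{comparison}(b).

  The functor $q$ is triangulated by construction. Let $\T$ be in $\TX$.
  For a pure-acyclic complex $\PP$ the sheaf $\Cy{0}{\PP}$ is flat, so
  every morphism $\PP\to\T$ is null-homotopic by
  Lemma~\ref{comparison}(b). That is, $\T$ is right orthogonal to
  $\Kpac$. Morphisms into an object that is right orthogonal to a
  triangulated subcategory are unchanged in the Verdier quotient, see
  \cite[Lemma~9.1.5]{Nee}, so $q$ is fully faithful.

  Finally, let $\F$ be \Ftac, and let $\iota\colon\F\to\T$ be the
  monomorphism from Proposition~\ref{horseshoe}, with cokernel $\PP$. In
  the exact sequence
  \begin{equation*}
    0 \lra \Cone(1_\F) \lra \Cone(\iota) \lra \PP \lra 0
  \end{equation*}
  the outer complexes are pure-acyclic, hence so is the middle one.
  Thus $\iota$ is invertible in $\DFtac$, and $q$ is essentially
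  surjective.
\end{proof}

This completes the proof of Theorem~A.

\begin{remark}
  The equivalence is explicit. It sends an \Ftac\ complex $\F$ to any
  cotorsion sheaf that contains $\Cy{0}{\F}$ with flat quotient: every
  such sheaf can serve as $\C^0$ in the proof of
  Proposition~\ref{horseshoe}.
\end{remark}

\appendix

\section{Totally acyclic complexes of flat-cotorsion sheaves}

\noindent
In \cite[Definition~4.1]{CET}, an acyclic complex $\T$ of flat-cotorsion
sheaves is called \emph{totally acyclic} when $\hom(\W,\T)$ and
$\hom(\T,\W)$ are acyclic for all flat-cotorsion $\W$, and its cycles
are called \emph{Gorenstein flat-cotorsion}. That these sheaves are the
objects of $\GFC$ is a separate result, \cite[Theorem~4.3]{CET}, and it
is for this identification that periodicity is useful. We include a
proof, so that Theorem~\ref{main} can be read with either definition. No
novelty is claimed here: the argument for the next proposition condenses
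those of \cite{BCE} and \cite{PS}, with the reduction by \v{C}ech
resolutions from \cite{CET} and \cite{EGO}.

\begin{proposition}
  \label{periodicity}
  The cycles of an acyclic complex $\C$ of cotorsion sheaves are
  cotorsion.
\end{proposition}

\begin{proof}
  For a flat sheaf $\F$ and $i\ge0$, Remark~\ref{input}(a) gives
  \begin{equation}
    \label{shift}
    \operatorname{H}^{n+1}\hom(\F,\C) \cong \Ext^1(\F,\Cy{n}{\C})
    \cong \Ext^{1+i}(\F,\Cy{n-i}{\C})\:.
  \end{equation}
  Let $\calS$ be the class of flat sheaves for which these groups vanish
  for all $n$; we show that it contains every flat sheaf. By the first
  description, $\calS$ is closed under direct sums and has the
  two-out-of-three property for short exact sequences of flat sheaves.
  By the second description and Eklof's lemma \cite[Lemma~6.2]{Hov}, it
  contains the union of any continuous well-ordered chain of subsheaves
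  that starts at $0$ and has successive quotients in $\calS$.

  \emph{The class $\calS$ is closed under direct limits.} An infinite
  directed set is the union of a continuous well-ordered chain of
  directed subsets of smaller cardinality \cite[Lemma~1.6]{AR}. By
  induction on cardinality it thus suffices to treat a continuous system
  $(\F_\alpha)_{\alpha<\lambda}$ in $\calS$ indexed by a limit ordinal.
  For $\beta\le\lambda$ consider the canonical exact sequence
  \begin{equation*}
    0 \lra \K_\beta \lra \bigoplus_{\alpha<\beta}\F_\alpha \lra
    \LL_\beta = \varinjlim_{\alpha<\beta}\F_\alpha \lra 0\:.
  \end{equation*}
  The sheaves $\K_\beta$ form a continuous chain, as direct limits are
  exact. Since $\LL_{\beta+1}=\F_\beta$, the projection
  $\K_{\beta+1}\to\bigoplus_{\alpha<\beta}\F_\alpha$ is an isomorphism
  for $\beta<\lambda$. Hence $\K_{\beta+1}/\K_\beta\cong\LL_\beta$,
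  which is $0$ or one of the $\F_\alpha$. So $\K_\lambda$ is in $\calS$,
  and then so is the flat sheaf $\LL_\lambda$.

  Fix a covering of $X$ by $r+1$ open affine sets. Every sheaf $\M$ has
  a \v{C}ech resolution $0\to\M\to\M^0\to\cdots\to\M^r\to0$ by finite
  sums of sheaves $(j_V)_*(\M(V))$ with $V$ open affine. Let $U$ be open
  affine and set $\Q=(j_U)_*(\R(U))$. The $\R(V)$-algebra
  $\Q(V)=\R(U\cap V)$ is flat and finitely generated. As a module it is,
  therefore, flat and countably presented, hence of projective dimension
  at most $1$; see \cite[Corollary~2.23]{GT}. Since $(j_V)_*$ and its
  left adjoint are exact, one has
  \begin{equation*}
    \Ext^i(\Q,(j_V)_*(\M(V))) \cong \Ext^i_{\R(V)}(\Q(V),\M(V)) = 0
    \quad\text{for } i\ge2\:.
  \end{equation*}
  Thus $\Ext^{r+2}(\Q,\M)=0$ holds for all $\M$, and $\Q$ is in $\calS$
  by \eqref{shift}. A flat $\R(U)$-module $F$ is a direct limit of
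  finitely generated free modules, so $(j_U)_*F$ is in $\calS$ as well.
  The \v{C}ech resolution of a flat sheaf $\M$ now has
  $\M^0,\ldots,\M^r$ in $\calS$. By descending induction its cycles are
  flat and belong to $\calS$; in particular, $\M$ does.
\end{proof}

\begin{corollary}
  For an acyclic complex $\T$ of flat-cotorsion sheaves, the following
  are equivalent.
  \begin{enumerate}
  \item[$(i)$] $\T$ belongs to $\TX$.
  \item[$(ii)$] $\T$ is totally acyclic.
  \item[$(iii)$] $\T$ is \Ftac.
  \end{enumerate}
  Hence $\GFC$ is the category of Gorenstein flat-cotorsion sheaves, and
  the functor $q$ in Theorem~\ref{main} is that of
  \cite[Theorem~4.5]{CET}.
\end{corollary}

\begin{proof}
  Under $(i)$, for flat-cotorsion $\W$ the complex $\hom(\T,\W)$ is
  acyclic by Lemma~\ref{ext}, and $\hom(\W,\T)$ is acyclic as the cycles
  are cotorsion. Assume $(ii)$, let $U$ be open affine, and let $I$ be
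  an injective $\R(U)$-module. The flat sheaf $(j_U)_*(I^+)$ is
  cotorsion, since
  $\Ext^1(\Q,(j_U)_*(I^+))\cong\Tor_1^{\R(U)}(I,\Q(U))^+$ vanishes for
  flat $\Q$. So $(iii)$ follows from \eqref{adj} and
  Remark~\ref{input}(b). Proposition~\ref{periodicity} shows that
  $(iii)$ implies $(i)$. The last assertion follows in view of
  Corollary~\ref{cycles}.
\end{proof}

\end{document}
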